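# Millicharged Particle Production in Relativistic and Degenerate Stellar Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent stellar bounds on millicharged particles (MCPs) with masses $m_\chi\gtrsim10$ keV rest on a Compton emissivity computed in two limits of a non-degenerate plasma and interpolated between them. We derive the leading-order emissivity for any temperature, electron degeneracy and MCP mass. All angular integrals for Compton scattering and for electron–ion bremsstrahlung reduce to one elementary kernel, separately for transverse and longitudinal photons. The kernel yields closed forms that change the present rates in three regimes. At $T=20$ keV, relativistic effects multiply the Compton rate by about 0.7 for $m_\chi=20$ keV and by about 0.5 for $m_\chi=200$ keV. The ultra-relativistic rate for light MCPs is 5.1 times the published one. In degenerate matter, Pauli blocking can suppress Compton emission by two orders of magnitude, and bremsstrahlung takes over. We also join these rates to plasmon decay across its threshold.

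## I. Introduction

A fermion $\chi$ with a small electric charge $qe$,

$$
\mathcal L\supset\bar\chi(i\gamma^\mu\partial_\mu-m_\chi)\chi+qe\,\bar\chi\gamma^\mu\chi A_\mu , \tag{1}
$$

appears whenever a massless hidden photon with charged matter mixes with the ordinary one [1]. Pairs of such MCPs drain energy from stars [2–4], and hotter stars reach larger masses.

Fiorillo, Lucente, Sakstein and Vitagliano [5] recently provided the energy-loss rates for late evolutionary stages, which led to bounds from the black-hole mass gap [6] and from asymptotic giant branch stars [7]. Their Compton rate interpolates between a non-relativistic limit and a leading-logarithmic ultra-relativistic limit. It assumes non-degenerate electrons and $m_\chi$ far above the plasma frequency $\omega_{\rm pl}$. Bremsstrahlung is left out.

Several ingredients of a more general treatment exist. Chu et al. [8] related pair emission to the emission of a massive photon. The tree-level amplitudes for such a photon are known [9]. They have been applied to dark photons with Boltzmann statistics [10], and very recently to presupernova plasmas, with the Compton and bremsstrahlung terms summed over polarizations [11]. The phase-space integrals are less developed. For massless plasma particles, the rate at fixed momentum reduces to a double integral [12], whereas the algorithm of Jackson and Laine for general masses and chemical potentials leaves a triple integral [13]. The angle-integrated Compton kernel is known in closed form for real photons [14].

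Here we obtain the kernel for an off-shell photon and massive electrons. It covers bremsstrahlung as well, resolves the polarizations, and leaves a double integral at any degeneracy. To our knowledge the kernel, Eq. (18), is new, as are the closed-form emissivities of Sec. IV C.

Section II sets up the emission rate. Sections III–VI treat plasmon decay (D), Compton scattering (C), bremsstrahlung (B) and pair annihilation (A). Section VII collects the results and their limitations.

## II. Plasma conditions and emission rate

We write $m$ for the electron mass, $\mu$ for the chemical potential, $f$ for the Fermi–Dirac distribution of electrons or positrons, and $n_B$ for the Bose–Einstein distribution. We place no condition on $T/m$, $\mu/T$ or $m_\chi/m$. The MCPs escape freely, and each channel is computed at its leading order in $\alpha$.

The pair comes from a virtual photon with momentum $K=(\omega,\mathbf k)$ and $K^2=M^2$. To order $q^2$, the energy loss per unit volume and time is [3,8]

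$$
Q=\frac{\alpha q^2}{3\pi}\int_{4m_\chi^2}^\infty dM^2\,W\int_M^\infty d\omega\sum_{i=T,L}\frac{M^2\mathcal J_i}{|M^2-\pi_i|^2},
\qquad
W=\Big(1+\frac{2m_\chi^2}{M^2}\Big)\sqrt{1-\frac{4m_\chi^2}{M^2}} . \tag{2}
$$

Here $\pi_{T,L}$ are the photon self-energies, whose real parts are known [15], and

$$
\mathcal J_i=\frac{d_i\,k\,\omega\, n_B(\omega)}{2\pi^2}\,|{\rm Im}\,\pi_i|,\qquad d_T=2,\quad d_L=1 .
$$

Physically, $\mathcal J_i$ is the spectrum of the power radiated into a vector of mass $M$ and coupling $e$. For $m_\chi\gg\omega_{\rm pl}$ only the sum $\mathcal J=\mathcal J_T+\mathcal J_L$ enters:

$$
Q=\frac{\alpha q^2}{3\pi}\int_{4m_\chi^2}^\infty\frac{dM^2}{M^2}\,W\,Q_V(M),\qquad Q_V=\int_M^\infty d\omega\,\mathcal J . \tag{3}
$$

Detailed balance gives $\mathcal J=3k\omega^2e^{-\omega/T}\Gamma/2\pi^2$, where $\Gamma$ is the polarization-averaged absorption rate. For $T\ll m_\chi$, both integrals in Eq. (3) are confined to their lower ends. There $k\propto\sqrt{\omega-M}$ and $W\propto\sqrt{M-2m_\chi}$, so that

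$$
Q\simeq\frac{3\alpha q^2}{2\pi^2}\,m_\chi T^3e^{-2m_\chi/T}\;\Gamma\big|_{k=0,\ M=2m_\chi}. \tag{4}
$$

## III. Plasmon decay

For $m_\chi\lesssim\omega_{\rm pl}$, Eq. (3) misses the plasmon pole. It also grows without bound, like $\ln(1/m_\chi)$. When $\omega_{\rm pl}\ll T$, a single term repairs both defects.

In that case Eqs. (2) and (3) differ appreciably only for $M\sim\omega_{\rm pl}\ll k$. The longitudinal mode is then suppressed by $(\omega_{\rm pl}/T)^2$ [5], and $\pi_T$ may be held at its on-shell value $m_T^2-i\omega\gamma$. The damping rate $\gamma$ follows from $\mathcal J_T$ at $M\to0$. With $z=m_T^2+i\omega\gamma$, the difference between the two integrands is proportional to

$$
\frac{\omega\gamma}{|M^2-z|^2}-\frac{\omega\gamma}{M^4}={\rm Im}\,\frac{z^2}{M^4(M^2-z)} . \tag{5}
$$

The integral over $M^2$ is now the dispersion integral of the one-loop vacuum polarization,

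$$
\Pi\Big(\frac{z}{4m_\chi^2}\Big)\equiv\int_{4m_\chi^2}^\infty\frac{z\,W\,dM^2}{M^2(M^2-z)},\qquad
\Pi(y)=\frac53+\frac1y-\Big(2+\frac1y\Big)\sqrt{\frac1y-1}\,\arcsin\sqrt y . \tag{6}
$$

To leading order in $\omega_{\rm pl}/T$, one must therefore add to Eq. (3) the term

$$
Q_D=\frac{\alpha q^2}{3\pi^3}\int_0^\infty dk\,k^2\,n_B(\omega)\,{\rm Im}\Big[z\,\Pi\Big(\frac{z}{4m_\chi^2}\Big)\Big]. \tag{7}
$$

For $m_T>2m_\chi$ and $\gamma\to0$ we have ${\rm Im}\,\Pi=\pi W$, and Eq. (7) is the usual plasmon decay rate. For $m_\chi\gg m_T$ it is negligible, since $\Pi\simeq4y/5$. For $m_\chi\to0$ we have $\Pi\to5/3-\ln(-z/m_\chi^2)$, which cancels the logarithm in Eq. (3). The sum is continuous across the threshold and counts nothing twice.

## IV. Compton production

Compton scattering and bremsstrahlung are both of the form $e(p_1)+\gamma(\ell)\to e(p_2)+\gamma^*(K)$. We therefore keep $\ell=(\nu,\boldsymbol\ell)$ off shell for now, with polarization $\epsilon$ and $\epsilon\cdot\ell=0$. We define

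$$
a=2p_2\!\cdot\!K+M^2,\qquad b=2p_1\!\cdot\!K-M^2,\qquad t=(p_1-p_2)^2=M^2+\ell^2-a+b,
$$

$$
C=M^2+2m^2,\qquad \delta=\frac1a-\frac1b,\qquad \epsilon_i=\epsilon\cdot p_i,\qquad \ell_i=\ell\cdot p_i,\qquad \beta=2\Big(\frac{\epsilon_1}{a}-\frac{\epsilon_2}{b}\Big).
$$

The Dirac equation brings the amplitude to the form

$$
\mathcal M^\alpha=e^2\,\bar u_2\Big[\beta\gamma^\alpha+\frac{\gamma^\alpha F}{a}-\frac{F\gamma^\alpha}{b}\Big]u_1,\qquad F=(\gamma\cdot\ell)(\gamma\cdot\epsilon). \tag{8}
$$

Let $4e^4Y$ be its square, summed over the electron spins and the polarizations of $K$. Using $\gamma^\alpha F\gamma_\alpha=0$ and $F^2=-\ell^2\epsilon^2$, the traces give

$$
\begin{aligned}
Y={}&-(t+2m^2)\beta^2+4\beta\delta\,(\ell_2\epsilon_1-\ell_1\epsilon_2)+\frac{4\ell^2\epsilon^2\,p_1\!\cdot\!p_2}{ab}\\
&+2\big[\ell^2\epsilon^2(p_1\!\cdot\!p_2-2m^2)-2\epsilon^2\ell_1\ell_2-2\ell^2\epsilon_1\epsilon_2\big]\Big(\frac1{a^2}+\frac1{b^2}\Big).
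\end{aligned}
$$

Since $2\ell_1=a-\ell^2$, $2\ell_2=b+\ell^2$ and $2p_1\cdot p_2=2m^2-t$, this becomes (compare Ref. [9])

$$
Y=-\epsilon^2\Big[\frac ab+\frac ba+\frac{2\ell^2(t+M^2)}{ab}+C\ell^2\delta^2\Big]-C\beta^2-\frac{4\ell^2(\epsilon_1^2+\epsilon_2^2)}{ab}. \tag{9}
$$

For a real incoming photon, the sum over $\epsilon$ is $\sum|\mathcal M|^2=8e^4X$, with

$$
X=\frac ab+\frac ba+2C\Big[\frac1a-\frac1b+\frac{m^2}{a^2}+\frac{m^2}{b^2}+\frac{M^2-2m^2}{ab}\Big], \tag{10}
$$

in agreement with Ref. [11].

The longitudinal part $X_L$ also follows from Eq. (9), with the roles of the two photons exchanged. We set $\ell\to-K$, $a\leftrightarrow-b$ and $M^2\leftrightarrow\ell^2$. We take $\epsilon=(M/k)(u-\omega K/M^2)$, where $u$ is the four-velocity of the plasma. With $g_1=2E_1-\omega$ and $g_2=2E_2+\omega$, the result is

$$
\begin{aligned}
\frac{2k^2}{M^2}X_L={}&-\frac ab-\frac ba+\frac{4\omega E_1-2M^2}{a}+\frac{4\omega E_2+2M^2}{b}+2m^2\Big(\frac{k^2-g_2^2}{a^2}+\frac{k^2-g_1^2}{b^2}\Big)\\
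&+\frac{2k^2(M^2-2m^2)+4m^2g_1g_2-M^2(g_1^2+g_2^2)}{ab}.
\end{aligned} \tag{11}
$$

The right-hand side vanishes at $k=0$, as current conservation requires.

### A. Arbitrary degeneracy

The distribution functions depend only on energies, so we integrate over all directions first. From here on, $p_1,p_2,l,k$ denote the moduli of the three-momenta. Equations (10) and (11) both have the form

$$
\mathcal F=c_0+c_1\Big(\frac ab+\frac ba\Big)+\frac{d_a}{a}-\frac{d_b}{b}+\frac{c_a}{a^2}+\frac{c_b}{b^2}+\frac{c_\times}{ab}, \tag{12}
$$

with coefficients that do not depend on directions. The angles enter only through the two diagonals $P=|\mathbf p_2+\mathbf k|$ and $U=|\mathbf p_1-\mathbf k|$:

$$
a=\rho_a-P^2,\qquad -b=\rho_b-U^2,\qquad \rho_a=(E_2+\omega)^2-m^2,\qquad \rho_b=(E_1-\omega)^2-m^2 .
$$

We define the kernel $\mathcal I$ by

$$
p_1p_2\,l\,k\int d\Omega_1d\Omega_2\,d\Omega_\ell\, d\Omega_k\,\delta^3(\mathbf p_1+\boldsymbol\ell-\mathbf p_2-\mathbf k)\,\mathcal F=16\pi^3\,\mathcal I[\mathcal F]. \tag{13}
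$$

Insert the vector $\mathbf P$ as an integration variable. The pair $(\mathbf p_1,\boldsymbol\ell)$ then contributes $d\varphi_1/(p_1lP)$, and the pair $(\mathbf p_2,\mathbf k)$ contributes $d\varphi_2/(p_2kP)$. The same argument applies to $\mathbf U$. Hence

$$
\mathcal I[\mathcal F]=\int_{P_-}^{P_+}dP\,\langle\mathcal F\rangle_P=\int_{U_-}^{U_+}dU\,\langle\mathcal F\rangle_U , \tag{14}
$$

where the brackets average over the relative azimuth $\varphi$ around the chosen diagonal. The limits are

$$
\begin{aligned}
P_-&=\max(|p_1-l|,|p_2-k|), & P_+&=\min(p_1+l,\,p_2+k),\\
U_-&=\max(|p_1-k|,|p_2-l|), & U_+&=\min(p_1+k,\,p_2+l).
\end{aligned}
$$

The kernel vanishes if $P_->P_+$. Both $a$ and $b$ are positive throughout the physical region.

As in the massless case [12], we integrate each term in the variable in which its denominator is fixed. Let

$$
\Sigma_1=l^2+p_1^2,\qquad \Sigma_2=p_2^2+k^2,\qquad \Sigma=\Sigma_1+\Sigma_2,\qquad \Sigma'=\Sigma-2\rho_b,
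$$

$$
D_1=l^2-p_1^2,\qquad D_2=p_2^2-k^2,\qquad N_a=D_1D_2,\qquad N_b=(p_1^2-k^2)(l^2-p_2^2).
$$

At fixed $w=P^2$, decomposing $\mathbf p_2$ and $\boldsymbol\ell$ along and across $\mathbf P$ gives $b=b_0-b_1\cos\varphi$, with

$$
b_0=\frac12\Big(\Sigma'-w-\frac{N_a}{w}\Big),\qquad
b_1^2=\frac{(w^2-2\Sigma_1w+D_1^2)(w^2-2\Sigma_2w+D_2^2)}{4w^2}. \tag{15}
$$

The average of $c_1b/a+d_a/a+c_a/a^2$ is thus rational in $P$. Partial fractions give its primitive $G_a(P)$:

$$
G_a(y)=\frac{c_1}{2}\Big(y+\frac{N_a}{\rho_ay}\Big)+\frac{c_a\,y}{2\rho_a(\rho_a-y^2)}
+\Big[\frac{c_1}{2}\Big(\Sigma-\rho_a-2\rho_b-\frac{N_a}{\rho_a}\Big)+d_a+\frac{c_a}{2\rho_a}\Big]h(y,\rho_a), \tag{16}
$$

$$
h(y,\rho)=\frac{1}{2\sqrt\rho}\ln\Big|\frac{\sqrt\rho+y}{\sqrt\rho-y}\Big|\quad(\rho>0),\qquad
h(y,\rho)=-\frac{1}{\sqrt{-\rho}}\arctan\frac{y}{\sqrt{-\rho}}\quad(\rho<0).
$$

The terms with $b$ alone in the denominator are integrated over $U$. Their primitive $G_b(U)$ is Eq. (16) with the subscripts $a$ and $b$ exchanged.

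The interference term remains, for which $\langle1/b\rangle_P=(b_0^2-b_1^2)^{-1/2}$. Equation (15) seems to lead to an elliptic integral. However, the quartic and constant terms cancel in $w^2(b_0^2-b_1^2)$, and $R=w(b_0^2-b_1^2)$ is only quadratic:

$$
R(w)=\rho_bw^2+\tfrac14\big[\Sigma'^2-(D_1-D_2)^2-4\Sigma_1\Sigma_2\big]w+\tfrac12\big[\Sigma_1D_2^2+\Sigma_2D_1^2-\Sigma'N_a\big]. \tag{17}
$$

In terms of $a$, we have $R=r_0+2r_1a+\rho_ba^2$, with $r_0=R(\rho_a)$ and $r_1=-R'(\rho_a)/2$. For Compton scattering, where $l=\nu$, these are

$$
r_0=\nu^2M^2(M^2-4m^2),\qquad r_1=\nu\big[M^2(E_1-\omega)+2m^2\omega\big].
$$

The required integral is $\int dP\,\langle1/ab\rangle_P=-\frac12\int da/(a\sqrt R)\equiv H$, where

$$
H=\frac{1}{2\sqrt{r_0}}\ln\Big|\frac{r_0+r_1a+\sqrt{r_0R}}{a}\Big|\quad(r_0>0),\qquad
H=\frac{-1}{2\sqrt{-r_0}}\arcsin\frac{r_0+r_1a}{a\sqrt{r_1^2-r_0\rho_b}}\quad(r_0<0).
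$$

Collecting the terms, we obtain our main result:

$$
\boxed{\ \mathcal I[\mathcal F]=\big[c_0P+G_a(P)+c_\times H\big]_{P_-}^{P_+}+\big[G_b(U)\big]_{U_-}^{U_+}\ } \tag{18}
$$

The cases $r_0=0$ and $\rho_b=0$ follow by continuity. The kernel is elementary and does not depend on $T$ or $\mu$.

Inserting Eq. (13) into the four-body phase space gives the Compton spectrum, with Pauli blocking included exactly:

$$
\mathcal J^C=\frac{\alpha^2\omega}{2\pi^3}\sum_{e^\pm}\int dE_1dE_2\,f(E_1)\,[1-f(E_2)]\,n_B(\nu)\,\mathcal I[X]. \tag{19}
$$

Here $E_{1,2}\ge m$ and $\nu=E_2+\omega-E_1>0$. Replacing $X$ by $X_L$ gives $\mathcal J^C_L$, and $\mathcal J_T^C=\mathcal J^C-\mathcal J_L^C$.

### B. Non-degenerate plasma

For $f\ll1$, two more integrals in $Q_V$ can be done by a variant of the Gondolo–Gelmini reduction [16]. Expand $n_B=\sum_{j\ge1}e^{-j\nu/T}$. The weight of the $j$th term is $e^{-V^0/T}$, where $V=p_1+j\ell$ and $V^2=m_j^2\equiv m^2+ja$.

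At fixed $V$, rotational symmetry in the rest frame of $V$ lets us replace $K^\sigma$ by $V^\sigma(V\cdot K)/m_j^2$, where

$$
2V\cdot K=M^2+ja-(j-1)b .
$$

The final-state phase space is $db/8\pi a$. The initial state requires

$$
\int\frac{d^3p_1}{2E_1}\frac{d^3\ell}{2\nu}\,\delta^4(V-p_1-j\ell)=\frac{\pi a}{2jm_j^2},\qquad
\int d^4V\,\delta(V^2-m_j^2)\,V^0e^{-V^0/T}=2\pi m_j^2T\,K_2(m_j/T).
$$

Let $\omega_*$ and $k_*$ be the energy and momentum of the virtual photon in the rest frame of the outgoing electron, and set

$$
a=M^2+2m\omega_*,\quad s=a+m^2,\quad v=\frac{k_*}{m+\omega_*},\quad \xi=\frac{s}{m(m+\omega_*)},\quad \mathcal A=\frac{{\rm artanh}\,v}{v}.
$$

Then $b=a(1-vy)/\xi$, with $y\in[-1,1]$ a center-of-mass cosine. Equation (10) becomes

$$
X=\frac{\xi}{1-vy}+\frac{1-vy}{\xi}-\frac{2Cs}{a^2}\,\frac{v^2(1-y^2)}{(1-vy)^2}.
$$

The averages of $X$ and $Xb/a$ over $y$ are

$$
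X_0=\xi\mathcal A+\frac1\xi-\frac{4Cs}{a^2}(\mathcal A-1),\qquad
X_1=1+\frac{1+v^2/3}{\xi^2}-\frac{2Cs}{a^2\xi}\big[1-(1-v^2)\mathcal A\big]. \tag{20}
$$

We eliminate $\mu$ through $n=n_{e^-}+n_{e^+}=2\cosh(\mu/T)\,m^2TK_2(m/T)/\pi^2$ and find

$$
Q_V^C=\frac{\alpha^2n}{2\pi}\sum_{j\ge1}\int_M^\infty d\omega_*\,\frac{k_*a}{s}\,\frac{K_2(m_j/T)}{m_j^2\,K_2(m/T)}\,\big[(M^2+ja)X_0-(j-1)aX_1\big]. \tag{21}
$$

This holds for every $T/m$ and $M/m$. Together with Eq. (3), it replaces the interpolation of Ref. [5]. At $M=0$, $X_0$ reproduces the Klein–Nishina cross section.

### C. Non-relativistic limit

Let $\theta=T/m\ll1$, $x=m_\chi/T$ and $r=2m_\chi/m$. The parameter $r$ need not be small in a cold plasma: it is 0.39 for $m_\chi=100$ keV. We therefore expand in $\theta$ twice, first at fixed $x$ and then at fixed $r$.

*Fixed $x$.* We drop the asterisks and write $\psi=k(2\omega^2+M^2)$. Through first order in $1/m$,

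$$
X_0=2-\frac{2k^2}{3\omega^2}\Big(1-\frac{M^2}{m\omega}\Big),\qquad X_1=\Big(1-\frac\omega m\Big)X_0 .
$$

Equation (21) then gives

$$
Q_V^C=\frac{4\alpha^2n}{3\pi m^2}\sum_j\int d\omega\,e^{-j\omega/T}\Big\{\psi+\frac\psi m\Big[\frac{3M^2}{2\omega}-3\omega-\frac{3j\omega}{2}+\frac{j^2\omega^2-jM^2}{2T}\Big]+\frac{k^3M^2}{m\omega}\Big\}. \tag{22}
$$

Measuring energies in units of $T/j$, Eq. (3) takes the form

$$
Q_C=\frac{8\alpha^3q^2nT^4}{9\pi^2m^2}\,\Lambda(x)\,\big[1-\theta\,\kappa(x)+O(\theta^2)\big], \tag{23}
$$

$$
\Lambda=\sum_j\frac{\lambda_0(jx)}{j^4},\qquad \kappa=\frac1\Lambda\sum_j\frac{\lambda_1(jx)-(j-1)\lambda_2(jx)}{j^5}.
$$

The leading term, which we call $Q_{\rm NR}$, is the non-relativistic rate of Ref. [5], where $\Lambda$ was fitted.

To evaluate the $\lambda_i$ we use the Mellin transform $\tilde\lambda=\int_0^\infty dx^2\,x^{2\sigma-2}\lambda$. Every term of Eq. (22) is a monomial, and

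$$
\frac12\int\frac{dM^2}{M^2}W\int d\omega\,e^{-\omega}kM^{2p}\omega^{p'}\ \longrightarrow\
\frac{3\sqrt\pi}{8}\,\frac{(\sigma+1)\Gamma(\sigma)}{4^\sigma\,\Gamma(\sigma+\frac52)}\,B\big(\sigma+p,\tfrac32\big)\,\Gamma(2\sigma+2p+p'+2).
$$

Adding the terms and using the duplication formula, we find

$$
\tilde\lambda_0=\frac{9\sqrt\pi\,\sigma(\sigma+1)^3\,\Gamma(\sigma)^3}{2\,\Gamma(\sigma+\frac52)},\qquad
\frac{\tilde\lambda_1}{\tilde\lambda_0}=\frac{2(\sigma+2)(3\sigma^2+12\sigma+10)}{(\sigma+1)(2\sigma+5)},\qquad
\frac{\tilde\lambda_2}{\tilde\lambda_0}=2(\sigma+1)(\sigma+2).
$$

The transform of $K_0^2(x)$ is $\sqrt\pi\,\Gamma(\sigma)^3/2\Gamma(\sigma+\frac12)$. Those of $xK_0K_1$ and $x^2K_1^2$ carry the extra factors $\sigma$ and $\sigma^2(\sigma+1)/(\sigma+\frac12)$. Multiplication by $x^2$ shifts $\sigma$ by one. Matching the resulting polynomials in $\sigma$ gives

$$
\begin{aligned}
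\lambda_0&=(12x+2x^3)K_0K_1+(6x^2+2x^4)K_0^2+(2x^2-2x^4)K_1^2,\\
\lambda_1&=\tfrac25\big[(240x+76x^3+6x^5)K_0K_1+(120x^2+4x^4+6x^6)K_0^2+(76x^2-7x^4-6x^6)K_1^2\big],\\
\lambda_2&=(48x+44x^3)K_0K_1+(24x^2+8x^4)K_0^2+(44x^2+10x^4)K_1^2 .
\end{aligned} \tag{24}
$$

For $x\to0$, $\Lambda\to-12\zeta(4)\ln x=-12.99\ln x$, to be compared with the fitted coefficient 12.98 of Ref. [5]. In the same limit, $\kappa\to12\zeta(5)/\zeta(4)-4=7.50$. For large $x$, $\kappa=3x+6+O(1/x)$.

*Fixed $r$.* Only $j=1$ survives, and the emission occurs near threshold. Set $m=1$, $\varrho=1+r$ and $\tau=\sqrt s-1-M$. At $M=r$, the integrand of Eq. (21) in the variable $\tau$ is proportional to

$$
\sqrt\tau\,e^{-(M+\tau)/T}\Big(1-\frac{15rT}{8\varrho}\Big)\Psi,\qquad
\Psi=s^{-7/4}\,a\,(a+M^2)\,X_0\,\sqrt{(2\varrho+\tau)(2r+\tau)(2+\tau)} .
$$

At $\tau=0$ we have $X_0=\varrho+1/\varrho$. The ratio $Q_C/Q_{\rm NR}$ therefore tends to

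$$
\mathcal R_0(r)=\frac{(2+r)(2+2r+r^2)}{4(1+r)^3}. \tag{25}
$$

This is the factor known from the absorption of dark photon dark matter by electrons at rest [17].

For the first correction, we need the derivatives at $\tau=0$:

$$
\partial_\tau\ln\Psi=\frac14+\frac{9}{4r}+\frac1{r+2}-\frac{13}{4\varrho}+\frac{\partial_\tau X_0}{X_0},\qquad
\partial_\tau X_0=\frac{(\varrho^2-1)(2-\varrho)}{\varrho^2}+\frac{2r}{3}-\frac{8\varrho(r^2+2)}{3r(r+2)^2}.
$$

The corresponding logarithmic derivative in $Q_{\rm NR}$ is $19/(12r)$. Both $\tau$ and $M-r$ have mean $3T/2$. Hence $Q_C/Q_{\rm NR}=\mathcal R_0[1-\theta\eta+O(\theta^2)]$, with

$$
\begin{aligned}
\eta(r)&=\frac{15r}{8\varrho}-\frac32\Big[\partial_\tau\ln\Psi-\frac{19}{12r}+\frac{\mathcal R_0'}{\mathcal R_0}\Big]\\
&=2+\frac{21}{2\varrho}+\frac{4}{\varrho+1}-\frac{6}{(\varrho+1)^2}-\frac{12\varrho+2}{\varrho^2+1}.
\end{aligned} \tag{26}
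$$

The two expansions check each other. Since $\mathcal R_0\simeq1-3r/2=1-3x\theta$ and $\eta(0)=6$, we recover $\kappa\to3x+6$.

A single expression that reproduces both through first order is

$$
\boxed{\ \frac{Q_C}{Q_{\rm NR}}\simeq\frac{\mathcal R_0(r)}{1+\theta\,[\eta(r)+\kappa(x)-3x-6]}\ } \tag{27}
$$

It has no fitted parameter, and its error is $O(\theta^2)$ in either limit. At the helium-burning temperature $T=20$ keV it gives:

| $m_\chi$ [keV] | 20 | 50 | 100 | 200 |
|---|---|---|---|---|
| $\mathcal R_0$ | 0.90 | 0.78 | 0.65 | 0.51 |
| $\eta$ | 5.4 | 4.6 | 3.8 | 3.0 |
| $Q_C/Q_{\rm NR}$ | 0.72 | 0.65 | 0.56 | 0.46 |

At higher temperatures, Eq. (21) should be used instead.

### D. Ultra-relativistic limit

For $T\gg m,M$ we have $X_0\to\ln(s/m^2)$, while $X_1$ contains no large logarithm. Moreover, $k_*d\omega_*\to s\,ds/4m^2$ and $m^2K_2(m/T)\to2T^2$. Using $\int_0^\infty s\,ds\,K_2(\sqrt{js}/T)=16T^4/j^2$, Eq. (21) gives, to leading logarithmic accuracy,

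$$
Q_V^C=\frac{\pi\alpha^2nT^2}{6}\ln\frac{T^2}{m^2},\qquad
Q_C=\frac{\alpha^3q^2nT^2}{9}\,\ln\frac{T^2}{m^2}\,\ln\frac{T}{m_\chi}\quad(m_\chi\ll T). \tag{28}
$$

The first expression has an independent derivation. A photon backscatters with cross section $(2\pi\alpha^2/s)\ln(s/m^2)$ and takes the whole energy of the electron. The radiated power is then $\pi\alpha^2n\ln(T^2/m^2)\int dn_\gamma/\nu$, and $\int dn_\gamma/\nu=T^2/6$.

In the notation of Ref. [5], Eq. (28) corresponds to $\Phi\to(8\pi^2/3)\ln(T/m_\chi)$. The coefficient is 26.3, whereas the value given there is 5.18.

The difference arises in the Lorentz transformation, Eq. (51) of that paper. The mean momentum loss in the center-of-mass frame lies along the collision axis, whose unit four-vector is $(\ell-p_1)/\sqrt s$. Its contribution to the energy loss in the plasma frame is therefore proportional to $\nu-E_1$. Reference [5] has $|\mathbf p_1+\boldsymbol\ell|$ in its place, which is correct only when the collision axis points along the boost. Our $n$ also includes the positrons.

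### E. Degenerate limit

For heavy MCPs, Eq. (4) requires only $k\to0$. The range of $P$ then has length $2k$, so that $\mathcal I[\mathcal F]\to2k\mathcal F$, with $a=M(2E_2+M)$ and $b=M(2E_1-M)$. Equation (19) and detailed balance give

$$
\Gamma_C=\frac{2\alpha^2}{3\pi M}\sum_{e^\pm}\int dE_1dE_2\,f(E_2)\,[1-f(E_1)]\,[1+n_B(\nu)]\,X, \tag{29}
$$

integrated over $|p_1-p_2|<\nu<p_1+p_2$.

Now take $T\to0$ and $M\ll p_Fv_F$, where $p_F$ and $v_F$ are the Fermi momentum and velocity. With $y=1-\nu/M$ and $g=1-v_F^2$, Eq. (10) reduces to

$$
X=2+g(2y-1)+g^2(1-y)^2 .
$$

Pauli blocking requires $y>0$ and leaves an interval of width $My$ for $E_2$. Kinematics requires $y<v_F/(1+v_F)$. The integral of $yX$ over this range gives

$$
\Gamma_C=\frac{2\alpha^2M}{3\pi}\Big(\frac{v_F}{1+v_F}\Big)^2\Big(1-\frac{v_F^2}{4}+\frac{v_F^3}{6}+\frac{v_F^4}{12}\Big). \tag{30}
$$

For $v_F\ll1$, this is the Thomson rate $n\sigma_T$ times the blocking factor $3M/4p_F$ of a Fermi gas. For $v_F\to1$ it saturates at $\alpha^2M/6\pi$, whereas $n\sigma_T$ keeps growing with the density.

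## V. Bremsstrahlung

In the Born approximation, a static ion supplies a photon with $\nu=0$, $l=\Delta$, $\epsilon=u$ and field $Ze/\Delta^2$. Thus $E_1=E_2+\omega$, and Eq. (9) becomes

$$
\begin{aligned}
Y={}&-\frac ab-\frac ba+2\Delta^2\Big(\frac1a-\frac1b\Big)+C\Big(\frac{\Delta^2-4E_1^2}{a^2}+\frac{\Delta^2-4E_2^2}{b^2}\Big)\\
&+\frac{2\Delta^2(M^2-2m^2-\Delta^2+2E_1^2+2E_2^2)+8CE_1E_2}{ab}.
\end{aligned} \tag{31}
$$

At $M=0$ this is the Bethe–Heitler expression.

By current conservation, the longitudinal amplitude is $(M/k)\mathcal M^0$. Equation (8) gives $\mathcal M^0=e^2\bar u_2(\gamma\cdot\mathcal V)u_1$, with $\mathcal V=\beta u-(1/a+1/b)\ell$. Therefore

$$
\frac{k^2}{M^2}Y_L=2(\mathcal V\cdot p_1)(\mathcal V\cdot p_2)+\frac t2\,\mathcal V^2 .
$$

Writing $\mathcal E=E_1+E_2$ and expanding, we obtain

$$
\begin{aligned}
\frac{2k^2}{M^2}Y_L={}&2+\frac ab+\frac ba-8\mathcal E\Big(\frac{E_1}{a}-\frac{E_2}{b}\Big)+\frac{2\Delta^2(2E_1^2+2E_2^2-M^2)}{ab}\\
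&+(4E_1E_2+M^2)\Big(\frac{4E_1^2-\Delta^2}{a^2}+\frac{4E_2^2-\Delta^2}{b^2}-\frac{8E_1E_2}{ab}\Big).
\end{aligned} \tag{32}
$$

The right-hand side again vanishes at $k=0$.

Both expressions have the form of Eq. (12), so the kernel (18) applies unchanged. Inserting $\int d^3\ell$ and using Eq. (13), we find

$$
\mathcal J^B=\frac{2\alpha^3N_Z\,\omega}{\pi^2}\sum_{e^\pm}\int_m^\infty dE_2\,f(E_2+\omega)\,[1-f(E_2)]\int_{p_1-p_2-k}^{p_1+p_2+k}\frac{d\Delta}{\Delta^3}\,S(\Delta)\,\mathcal I[Y]. \tag{33}
$$

Here $N_Z=\sum Z^2n_Z$. The arbitrary function $S(\Delta)$ accounts for ion correlations and static electron screening [18]. Replacing $Y$ by $Y_L$ gives $\mathcal J_L^B$.

In a non-relativistic, non-degenerate plasma, $\mathcal I[Y]\to4\Delta^2\psi/3\omega^4$. For $S=1$ we then recover the standard ratio of free–free to Thomson emission (see, e.g., Ref. [19]):

$$
\frac{\mathcal J^B}{\mathcal J^C}=4\alpha\sqrt{\frac{2\pi m}{T}}\;\frac{N_Z}{\omega^3}\,\sinh\frac{\omega}{2T}\,K_0\Big(\frac{\omega}{2T}\Big). \tag{34}
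$$

For helium at $10^4\,{\rm g\,cm^{-3}}$ and $T=10$ keV, this ratio is 1.5 at $\omega=2T$. Reference [5] neglects bremsstrahlung by analogy with neutrino emission. The analogy is not reliable, because the neutrino rate carries an extra factor $M^4$ in Eq. (3), which moves the emission to much larger $\omega$.

For heavy MCPs we take $k\to0$, where $a=b=M\mathcal E$. At any degeneracy,

$$
\Gamma_B=\frac{16\alpha^3N_Z}{3M^3}\sum_{e^\pm}\int dE_2\,\frac{f(E_2)[1-f(E_1)]}{\mathcal E^2}\int_{p_1-p_2}^{p_1+p_2}\frac{d\Delta}{\Delta^3}\,S\,\big[\Delta^2(\mathcal E^2+3M^2)-\Delta^4-M^2(\mathcal E^2+2C)\big]. \tag{35}
$$

For $T\to0$ and $M\ll p_Fv_F$, the electrons lie in a shell of width $M$ at the Fermi surface, and

$$
\Gamma_B=\frac{16\alpha^3N_Z}{3M^2}\,L_C,\qquad
L_C=\int_{M/v_F}^{2p_F}\frac{d\Delta}{\Delta}\,S\,\Big[1-\frac{\Delta^2}{4\mu^2}-\frac{M^2(2-v_F^2)}{\Delta^2}\Big]. \tag{36}
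$$

This has the Drude form $\omega_{\rm pl}^2\nu_{ei}/M^2$, with $\nu_{ei}$ the electron–ion collision frequency. For $S=1$,

$$
L_C=\ln\frac{2p_Fv_F}{M}-\frac32v_F^2+\frac12v_F^4 .
$$

For a single ion species, $N_Z=Zp_F^3/3\pi^2$. Dividing Eq. (36) by Eq. (30) gives

$$
\frac{Q_B}{Q_C}=\frac{8Z\alpha}{3\pi}\,\frac{p_F\mu^2}{(2m_\chi)^3}\,\frac{(1+v_F)^2\,L_C}{1-v_F^2/4+v_F^3/6+v_F^4/12}. \tag{37}
$$

As an example, take cold oxygen at $\rho Y_e=10^7\,{\rm g\,cm^{-3}}$ and $m_\chi=100$ keV. Then $p_F=1.11$ MeV and $\omega_{\rm pl}=59$ keV, so plasmon decay is closed. Reference [5] assigns the low-temperature emission at this density to Compton scattering.

Equation (30) gives $\Gamma_C=0.50$ eV, about 160 times less than the value $n\sigma_T=79$ eV implied by the non-degenerate formula. Equation (37) gives $Q_B/Q_C\simeq38\,L_C$, with $L_C=1.4$ before ion correlations are included. Bremsstrahlung is thus the leading channel.

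## VI. Pair annihilation

For completeness we give the known one-loop term with full statistics (compare Ref. [8]). The summed squared amplitude is $4e^2C$, and the two-body phase space is $dE/8\pi k$. The distributions satisfy $f_{e^-}f_{e^+}=n_B(\omega)(1-f_{e^-}-f_{e^+})$. For $M>2m$, it follows that

$$
\mathcal J^A=\frac{\alpha C\,\omega T}{2\pi^2}\,n_B(\omega)\,\ln\frac{\cosh(E_+/T)+\cosh(\mu/T)}{\cosh(E_-/T)+\cosh(\mu/T)},\qquad
E_\pm=\frac{\omega\pm k\sqrt{1-4m^2/M^2}}{2}. \tag{38}
$$

In the Boltzmann limit this reproduces the integral of Ref. [5].

## VII. Discussion and Conclusions

The MCP emissivity is Eq. (3) with $\mathcal J=\mathcal J^A+\mathcal J^B+\mathcal J^C$, given by Eqs. (38), (33) and (19). It holds for $m_\chi\gg\omega_{\rm pl}$ at any temperature and degeneracy. Adding Eq. (7) extends it to all masses when $\omega_{\rm pl}\ll T$. When $m_\chi$ and $T$ are both comparable to $\omega_{\rm pl}$, Eqs. (11) and (32) supply the separate polarizations needed in Eq. (2). For non-degenerate helium-burning matter, the Compton term is available in closed form from Eqs. (23)–(27).

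These rates differ from those in use in three ways:

- At $T=20$ keV, the Compton rate of Ref. [5] is too large by a factor of about 1.4 to 2.2 for $m_\chi=20$–$200$ keV. The charge needed for a given local energy loss rises by about 20–50%.
- The ultra-relativistic Compton rate for light MCPs is larger by a factor of 5.1. This matters less for stars, since pair annihilation dominates in that regime.
- In degenerate matter with $2m_\chi>\omega_{\rm pl}$, bremsstrahlung can exceed Compton emission by more than an order of magnitude. The map of dominant processes therefore needs a fourth region.

The first point bears directly on the bounds of Refs. [6,7]. Updating them requires new stellar models, which we have not computed. All numbers quoted above are evaluations of the closed forms.

Some approximations remain. The Compton term treats the electrons as independent and the incoming photon as massless. Collective effects modify it once the momentum transfer, of order $\max(T,m_\chi)$, approaches the screening wave number, as they do for the Thomson opacity [20]. Bremsstrahlung is computed to lowest order in $Z\alpha/v$, with $v$ the electron velocity, and electron–electron collisions are omitted. Radiative corrections to pair annihilation, including $e^+e^-\to\gamma\chi\bar\chi$, are also omitted.

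The kernel (18) does not depend on the nature of $\chi$. With a different weight $W$, it applies to any pair produced through a virtual photon. Without the integral over $M$, it gives the transverse and longitudinal emission of massive dark photons.
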